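\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ACL}{\mathrm{ACL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\St}[1]{G_{\langle #1\rangle}}

\begin{document}

\title[Malicki's theorem on rooted trees]{A short proof of Malicki's theorem on automorphism groups of rooted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malicki determined when the automorphism group of a countable rooted tree has uncountable strong cofinality, and when it has an open subgroup with ample generics. We give a short and elementary proof of his theorem, in a form that is valid for all countable rooted trees.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns two properties of the automorphism group of a countable rooted tree: uncountable strong cofinality, and the existence of an open subgroup with ample generics.

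A group $G$ has \emph{uncountable strong cofinality} if every increasing sequence of sets $A_m$ with union $G$ has a term satisfying $A_m^k=G$ for some $k$. Bergman \cite{Be} proved this for infinite symmetric groups, and Cornulier \cite{Co} interpreted it in terms of isometric actions.

A Polish group $G$ has \emph{ample generics} if, for each $n$, one of the classes of $G^n$ under simultaneous conjugation is comeagre. The idea comes from the work of Hodges, Hodkinson, Lascar and Shelah \cite{HoHo} on the small index property. It was developed by Kechris and Rosendal \cite{KeRo}, whose examples include the automorphism group of the tree $\NN^{<\NN}$.

Malicki \cite{Ma} characterized both properties for rooted trees by means of algebraic closures. For $X\subseteq T$, the \emph{algebraic closure} $\ACL_T(X)$ consists of the vertices whose orbit under the pointwise stabilizer of $X$ is finite. Call two distinct vertices \emph{twins} if they have the same parent and the trees above them are isomorphic, and put
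\[ \ACL^*_T(X)=\{t\in \ACL_T(X): t \text{ has a twin in } T\}. \]

\begin{theorem}\label{main}
The automorphism group of a countable rooted tree $T$
\begin{enumerate}
\item has uncountable strong cofinality if and only if $\ACL^*_T(\emptyset)$ is finite;
\item has an open subgroup with ample generics if and only if $\ACL^*_T(X)$ is finite for all finite $X\subseteq T$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1]{Ma} this is stated with $\ACL_T$ in place of $\ACL^*_T$. The `if' parts of that statement follow from Theorem \ref{main} for every tree, because $\ACL^*_T(X)\subseteq\ACL_T(X)$. Its `only if' parts need a proviso: an infinite path $T$ has trivial automorphism group, although $\ACL_T(\emptyset)=T$. The proviso enters in the proof of \cite[Lemma 8]{Ma}, where the symmetric groups attached to the vertices are taken to be non-trivial. (We cite the arXiv text; as we recall it, the journal version makes a non-triviality hypothesis explicit.) When every vertex except the root has a twin, the two closures differ only by the root and the two statements coincide. Theorem \ref{main} covers the remaining trees as well.

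The proof in \cite{Ma} represents $\Aut(T)$ as a generalized wreath product. It then relies on three substantial results: the theorem of Droste and G\"obel \cite{DrGo} that $\Sym(\NN)^\NN$ has uncountable strong cofinality, the amalgamation criterion for ample generics from \cite{KeRo}, and the small index theorem from the same paper. We need neither the representation nor any of these results. Our proof of Theorem \ref{main} quotes only the Baire category theorem and the existence of bases in vector spaces. Both positive implications come from the fact that every cone attached to $\ACL_T(X)$ is repeated infinitely often. Both negative ones come from exchanging a single pair of twins.

The techniques have well-known sources. Lemma \ref{four} adapts a lemma of Galvin \cite{Ga} on symmetric groups, and Lemma \ref{words} is a standard commutator construction; see \cite{Ga} and \cite[Construction 2.3]{LeMa}. Cornulier observed in the appendix to \cite{CaFr} that such bounds on word length give uncountable strong cofinality, and the same combination is applied to homeomorphism groups of ordinals in \cite{Bh}. Section \ref{secAmple} follows the scheme of \cite{HoHo}: extension of partial automorphisms, amalgamation, and back-and-forth. Signs of permutations are already the obstruction in \cite{Ma}; we avoid the case analysis there by not asking for a surjection onto $(\ZZ_2)^\NN$. Finally, Malicki's later paper \cite{Ma2} on Polish ultrametric spaces contains a counterpart of Theorem \ref{ample}, based on an extension property related to Lemma \ref{finite}.

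\section{Notation and basic facts}

\paragraph{\textbf{Trees}}
Throughout, $T$ is a countable partial order with a least element $r$, in which the elements below any vertex form a finite chain. The parent of $t\neq r$ is $p(t)$, and the \emph{cone} at $t$ is $T_t=\{s:s\geq t\}$. For $P\subseteq T$ we put $T_P=\bigcup_{t\in P}T_t$. A \emph{subtree} is a non-empty downward closed set. We write $G=\Aut(T)$, and $\St{X}$ for the pointwise stabilizer of $X$. The groups $\St{Y}$, for finite subtrees $Y$, form a neighbourhood basis at the identity for the usual Polish topology of $G$. Open subgroups have countable index.

Being equal or twins is an equivalence relation, whose classes we call \emph{twin classes}. For a subtree $B$, let $\partial B$ be the set of minimal vertices of $T\setminus B$. The \emph{classes of $\partial B$} are its non-empty intersections with twin classes. Since $T\setminus B$ is the disjoint union of the cones $T_t$, $t\in\partial B$, we have the following description of $\St{B}$.

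\begin{itemize}
\item[$(*)$] To give an element of $\St{B}$ is to give a permutation $\pi$ of $\partial B$ preserving each class, together with arbitrary isomorphisms $T_t\to T_{\pi(t)}$, $t\in\partial B$.
\end{itemize}

\paragraph{\textbf{Algebraic closures}}
Let $\mathcal{B}$ be the countable family of all sets $\ACL_T(X)$ with $X$ finite. Note that $\ACL_T(X)$ contains $X$ and increases with $X$, and that $g\,\ACL_T(X)=\ACL_T(gX)$ for $g\in G$.

\begin{lemma}\label{acl}
Let $X\subseteq T$ be finite and $B=\ACL_T(X)$.
\begin{enumerate}
\item $B$ is a subtree, and every class of $\partial B$ is infinite.
\item If $\ACL^*_T(X)$ is finite, then $\St{B}$ is open and has finite index in $\St{X}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $p$ sends the $\St{X}$-orbit $O$ of a vertex $t\neq r$ onto the orbit of $p(t)$, so $B$ is a subtree. If $t\in\partial B$, then $O$ is an infinite subset of $\partial B$, while $p(O)$ is finite. The fibres of $p|_O$ are permuted transitively by $\St{X}$, so all of them are infinite. The fibre containing $t$ lies in the class of $t$.

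(2) An automorphism fixing $p(t)$ also fixes $t$, unless $t$ has a twin. By induction on height, an element of $\St{X}$ lies in $\St{B}$ as soon as it fixes the vertices of $\ACL^*_T(X)$. There are finitely many of these, each with a finite $\St{X}$-orbit.
\end{proof}

\paragraph{\textbf{Signs}}
For finite $X\subseteq T$, let $I$ be the set of finite orbits of $\St{X}$. Recording the parity of the permutation induced on each of them defines a continuous homomorphism
\[ \sigma_X:\St{X}\to(\ZZ_2)^I. \]

\begin{lemma}\label{sign}
If $\ACL^*_T(X)$ is infinite, then $\ker\sigma_X$ is not open. In particular, $\sigma_X$ has infinite image.
\end{lemma}

\begin{proof}
Let $Y\supseteq X$ be a finite subtree. Assign a twin to each vertex of the infinite set $\ACL^*_T(X)\setminus Y$. If all the assigned twins lie in $Y$, then two vertices receive the same one, and so are twins of each other. In any case, there are twins $s,t\notin Y$ with $t\in\ACL_T(X)$.

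Let $g$ be an involution that exchanges $T_s$ with $T_t$ and fixes all other vertices. Then $g\in\St{Y}$. The finite orbit $\St{X}t$ lies in one level of $T$, so $g$ acts on it as a transposition. Hence $\St{Y}\not\subseteq\ker\sigma_X$, and the kernel is not open. A finite image would be discrete and would make the kernel open.
\end{proof}

\section{Uncountable strong cofinality}

In this section $B=\ACL_T(\emptyset)$ and $K=\St{B}$. Using Lemma \ref{acl}(1), partition $\partial B$ into sets $P,Q,R$, each having infinite intersection with every class of $\partial B$. Let $U$ and $V$ be the pointwise stabilizers in $K$ of $T_P$ and $T_Q$, respectively.

\begin{lemma}\label{four}
$K=UVUV$.
\end{lemma}

\begin{proof}
By $(*)$, each of $K,U,V$ is the full direct product of its restrictions to the sets $T_C$, where $C$ is a class of $\partial B$. So we may work in a single class.

Let $g\in K$. One of the sets $gR\setminus P$ and $gR\setminus Q$ is infinite; suppose the first is. Then $gP\setminus P$ is a coinfinite subset of $Q\cup R$, so some $u\in U$ maps it onto a coinfinite subset of $R$. Now $P$ and $ugP$ are both coinfinite subsets of $P\cup R$, so by $(*)$ some $v\in V$ agrees with $ug$ on $T_P$. Thus $v^{-1}ug\in U$, and $g\in UVU$. In the other case, symmetrically, $g\in VUV$.
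\end{proof}

\begin{lemma}\label{words}
For any $u_0,u_1,\ldots\in U$ there are $a,b,f\in K$ such that each $u_n$ is a product of $4n+4$ factors from $\{a^{\pm1},b^{\pm1},f^{\pm1}\}$. The same holds for $V$.
\end{lemma}

\begin{proof}
Identify each class $C$ of $\partial B$ with $(C\setminus P)\times\ZZ^2$, so that $t\in C\setminus P$ becomes $(t,0,0)$. As the cones in a class are isomorphic, this presents $T\setminus B$ as a disjoint union of copies $E_{i,j}$, $(i,j)\in\ZZ^2$, of the set $E_{0,0}=T_{Q\cup R}$, which supports $U$. By $(*)$, the following rules define elements of $K$, where copies not mentioned are fixed pointwise:
\begin{itemize}
\item $a$ shifts $E_{i,j}$ to $E_{i,j+1}$ for all $i,j$;
\item $b$ shifts $E_{i,0}$ to $E_{i+1,0}$ for all $i$;
\item $f$ acts on $E_{i,j}$ as $u_j$ for all $i,j\geq0$.
\end{itemize}
Put $f_n=a^{-n}fa^n$. On $E_{i,0}$ it acts as $u_n$ if $i\geq0$, and trivially if $i<0$. Hence $bf_nb^{-1}$ agrees with $f_n$ outside $E_{0,0}$, and is trivial on $E_{0,0}$. Therefore $u_n=f_n\,b\,f_n^{-1}b^{-1}$. For $V$, exchange $P$ and $Q$.
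\end{proof}

\begin{theorem}\label{cof}
If $\ACL^*_T(\emptyset)$ is finite, then $G$ has uncountable strong cofinality. If it is infinite, then $G$ is the union of an increasing sequence of proper subgroups, and so does not have uncountable strong cofinality.
\end{theorem}

\begin{proof}
Suppose that $\ACL^*_T(\emptyset)$ is finite. By Lemmas \ref{acl}(2) and \ref{four}, $G=FUVUV$ for a finite set $F$. Let $A_0\subseteq A_1\subseteq\ldots$ have union $G$; we may assume that $1\in A_0$. If we could choose $u_n\in U\setminus A_n^{4n+4}$ for every $n$, Lemma \ref{words} would give a contradiction as soon as $A_n$ contains $a^{\pm1},b^{\pm1},f^{\pm1}$. So $U\subseteq A_n^{4n+4}$ for some $n$, and then for all larger $n$. The same is true of $V$. Thus $G=A_n^{16n+17}$ for large $n$.

If $\ACL^*_T(\emptyset)$ is infinite, then $\sigma_\emptyset(G)$ is an infinite vector space over $\ZZ_2$, by Lemma \ref{sign}. Write a basis of it as the union of an increasing sequence of proper subsets, and take the preimages of their spans.
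\end{proof}

\section{Ample generics}\label{secAmple}

Fix $n\geq1$. The group $G$ acts on tuples $\bar g=(g_1,\ldots,g_n)\in G^n$ by conjugation. A set $Z\subseteq T$ is \emph{$\bar g$-invariant} if $g_iZ=Z$ for all $i$. We call $\bar g$ \emph{periodic} if every vertex lies in a finite $\bar g$-invariant set.

\begin{lemma}\label{finite}
The periodic tuples form a dense $G_\delta$ subset of $G^n$.
\end{lemma}

\begin{proof}
For each vertex the defining condition is open, so only density needs proof. Fix $\nu:T\to\NN$ that maps each twin class bijectively onto an initial segment of $\NN$. Let $L_m$ be the group of automorphisms preserving the function $\max(\nu,m)$. For $h\in L_m$, the vertex $h(p(t))$ determines the twin class of $h(t)$, and so leaves at most $m+1$ possibilities for $h(t)$. By induction on height, $L_m$ has finite orbits, so all tuples from $L_m$ are periodic.

It remains to show that, for $g\in G$ and a finite subtree $Y$, the map $g|_Y$ extends to some $h\in L_m$ whenever $m$ bounds $\nu$ on $Y\cup gY$. We define $h$ level by level, starting with $h(r)=r$ and keeping $T_{h(t)}\cong T_t$. Once $h(t)$ is defined, the isomorphism types of cones match the twin classes $C$ of children of $t$ bijectively with the twin classes $C'$ of children of $h(t)$, and $|C|=|C'|$. If $C$ meets $Y$, then $h(t)=g(t)$ and $C'=gC$. So we can extend $g|_{C\cap Y}$ to a bijection
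\[ \{s\in C:\nu(s)\leq m\}\to\{s\in C':\nu(s)\leq m\}, \]
and send each remaining vertex of $C$ to the vertex of $C'$ with the same value of $\nu$.
\end{proof}

If $B\in\mathcal{B}$ is $\bar g$-invariant, put
\[ [\bar g,B]=\{\bar h\in G^n: h_i|_B=g_i|_B \text{ for all } i\}. \]
This is a coset of $(\St{B})^n$, and $\St{B}$ acts on it by conjugation.

\begin{lemma}\label{double}
The tuples whose $\St{B}$-orbit is dense in $[\bar g,B]$ form a comeagre subset of $[\bar g,B]$.
\end{lemma}

\begin{proof}
Let $\bar h^1,\bar h^2\in[\bar g,B]$, and let $Y\subseteq T$ be finite. Glue two copies of $T$ along $B$ to obtain a tree $T'$, with embeddings $e_1,e_2:T\to T'$. The two tuples preserve $B$ and agree on it, so they glue to a tuple $\bar f\in\Aut(T')^n$ with $f_ie_j=e_jh^j_i$.

In passing from $T$ to $T'$, each class of $\partial B$ is doubled. These classes are infinite, so for $j=1,2$ there is an isomorphism $\phi_j:T\to T'$ that agrees with $e_j$ on $B$ and on the finitely many cones $T_t$, $t\in\partial B$, meeting $Y\cup\bigcup_i h^j_iY$. The tuple $\phi_j^{-1}\bar f\phi_j$ agrees with $\bar h^j$ on $B\cup Y$, and the two tuples so obtained are conjugate by $\phi_2^{-1}\phi_1\in\St{B}$.

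Thus the $\St{B}$-conjugates of any non-empty open subset of $[\bar g,B]$ have dense open union in $[\bar g,B]$. Intersect these unions over a countable base.
\end{proof}

\begin{theorem}\label{ample}
The following are equivalent:
\begin{enumerate}
\item $\ACL^*_T(X)$ is finite for all finite $X\subseteq T$;
\item some open subgroup of $G$ has ample generics;
\item some open subgroup of $G$ has a comeagre conjugacy class.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Call $\bar g\in G^n$ \emph{generic} if it is periodic and, for every $\bar g$-invariant $B\in\mathcal{B}$, its $\St{B}$-orbit is dense in $[\bar g,B]$. Conjugates of generic tuples are generic. By Lemma \ref{acl}(2), the cosets $[\bar g,B]$ are open, and there are countably many of them for each $B\in\mathcal{B}$. Hence, by Lemmas \ref{finite} and \ref{double}, the generic tuples are comeagre in $G^n$. Let $B_0=\ACL_T(\emptyset)$ and $K=\St{B_0}$. Since $K$ is open, it suffices to show that any two generic tuples $\bar g,\bar h\in K^n$ are conjugate in $K$.

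A \emph{partial conjugacy} from $\bar g$ to $\bar h$ is a map $k|_B$, where $k\in K$, the set $B\in\mathcal{B}$ is $\bar g$-invariant, and $k^{-1}\bar hk\in[\bar g,B]$. Its inverse $k^{-1}|_{kB}$ is then a partial conjugacy from $\bar h$ to $\bar g$. The identity of $B_0$ is a partial conjugacy.

We claim that a partial conjugacy $k|_B$ extends to one defined at any given vertex $t$. Write $B=\ACL_T(X)$ with $X$ finite, and choose a finite $\bar g$-invariant set $X'\supseteq X\cup\{t\}$. Then $B'=\ACL_T(X')$ is $\bar g$-invariant and contains $B\cup\{t\}$. The set $[\bar g,B']$ is a non-empty open subset of $[\bar g,B]=[k^{-1}\bar hk,B]$. As $k^{-1}\bar hk$ is generic, there is $c\in\St{B}\leq K$ with $(kc)^{-1}\bar h(kc)\in[\bar g,B']$. So $kc|_{B'}$ is the required extension.

Enumerate $T$, and apply the claim alternately to the map and to its inverse. The union of the resulting chain of partial conjugacies is an element $k\in K$ with $k^{-1}\bar hk=\bar g$.

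$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. Let $D$ be a comeagre conjugacy class of an open subgroup $H$, and let $X$ be finite. The open subgroup $L=H\cap\St{X}$ has countable index in $H$, so the non-meagre set $D\cap L$ splits into countably many conjugacy classes of $L$. One of them is non-meagre, and $\sigma_X$ is constant on it, having abelian range. Thus the closed subgroup $\ker\sigma_X$ has a non-meagre coset, and is therefore open. By Lemma \ref{sign}, $\ACL^*_T(X)$ is finite.
\end{proof}

Theorems \ref{cof} and \ref{ample} together prove Theorem \ref{main}.

We can also recover the further equivalence in \cite[Theorem 12]{Ma}. A Polish group has the \emph{small index property} if all its subgroups of index less than $2^{\aleph_0}$ are open. For this corollary alone we quote \cite[Theorem 6.9]{KeRo}: every Polish group with ample generics has the small index property.

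\begin{corollary}
The conditions of Theorem \ref{ample} hold if and only if $G$ has the small index property.
\end{corollary}

\begin{proof}
The small index property passes from an open subgroup to $G$, which gives one direction. Conversely, let $X$ be finite and $\ACL^*_T(X)$ infinite. By Lemma \ref{sign}, there is a sequence $g_m\to1$ in $\St{X}$ with $\sigma_X(g_m)\neq0$. These vectors tend to $0$, so infinitely many of them are distinct. Passing to a subsequence, we may assume that they are linearly independent over $\ZZ_2$. Choose a linear functional $\lambda$ equal to $1$ on all of them. Then $\ker(\lambda\circ\sigma_X)$ has countable index in $G$, and it is not open because it contains no $g_m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} G. M. Bergman, \emph{Generating infinite symmetric groups}, Bull. London Math. Soc. 38 (2006), 429--440.

\bibitem{Bh} M. Bhat, R. Chen, A. Mamun, A. Verbanac, E. Vergo, N. G. Vlamis, \emph{Algebraic and geometric properties of homeomorphism groups of ordinals}, arXiv:2412.17103.

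\bibitem{CaFr} D. Calegari, M. H. Freedman, \emph{Distortion in transformation groups}, with an appendix by Y. de Cornulier, Geom. Topol. 10 (2006), 267--293.

\bibitem{Co} Y. de Cornulier, \emph{Strongly bounded groups and infinite powers of finite groups}, Comm. Algebra 34 (2006), 2337--2345.

\bibitem{DrGo} M. Droste, R. G\"obel, \emph{Uncountable cofinalities of permutation groups}, J. London Math. Soc. (2) 71 (2005), 335--344.

\bibitem{Ga} F. Galvin, \emph{Generating countable sets of permutations}, J. London Math. Soc. (2) 51 (1995), 230--242.

\bibitem{HoHo} W. Hodges, I. Hodkinson, D. Lascar, S. Shelah, \emph{The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph}, J. London Math. Soc. (2) 48 (1993), 204--218.

\bibitem{KeRo} A. S. Kechris, C. Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. London Math. Soc. (3) 94 (2007), 302--350.

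\bibitem{LeMa} F. Le Roux, K. Mann, \emph{Strong distortion in transformation groups}, Bull. London Math. Soc. 50 (2018), 46--62.

\bibitem{Ma} M. Malicki, \emph{Rooted trees, strong cofinality and ample generics}, arXiv:1110.4511.

\bibitem{Ma2} M. Malicki, \emph{Generic elements in isometry groups of Polish ultrametric spaces}, arXiv:1312.6563.

\end{thebibliography}

\end{document}
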